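\documentclass[12pt,oneside,english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}

\subjclass[2020]{32J27, 32U05, 32W20, 32Q15}
\keywords{Fujiki class, K\"ahler currents, Monge-Amp\`ere volumes,
quasi-plurisubharmonic envelopes, symbolic powers}

\begin{document}

\title[Manifolds that are K\"ahler outside a curve]{Compact complex manifolds
that are K\"ahler outside a curve}
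\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold of dimension at least four which is
K\"ahler outside an irreducible curve is bimeromorphic to a K\"ahler manifold.
Such manifolds were previously known to be balanced. The result establishes a
conjecture of Boucksom for currents that degenerate only along such a curve,
with no assumption on their singularities or on Monge-Amp\`ere volumes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of the K\"ahler property survives when the metric is only given outside
a small analytic set? Miyaoka \cite{Miy74} showed that a compact complex manifold
which is K\"ahler outside a point is K\"ahler. The corresponding statement for
curves is false, as non-projective small resolutions of nodal threefolds show.
Harvey-Lawson \cite{HL83} studied manifolds that are K\"ahler outside an
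irreducible curve by means of positive currents. Alessandrini-Bassanelli
\cite{AB04,AB08} then proved that, in dimension $n\geq3$, every such manifold
carries a balanced metric.

The expected conclusion is stronger. Recall that a compact complex manifold $X$
belongs to the Fujiki class $\mathcal C$ if it is bimeromorphic to a compact
K\"ahler manifold. By Demailly-P\u aun \cite[Theorem 3.4]{DP04}, this happens if
and only if $X$ carries a K\"ahler current, that is, a closed $(1,1)$-current
dominating a hermitian form. Boucksom \cite{Bou02} conjectured that it suffices
to have a closed positive $(1,1)$-current $T$ with $\int_XT_{ac}^n>0$. A K\"ahler
form defined outside a curve extends to such a current when $n\geq3$, so the
manifolds of Harvey-Lawson should all belong to $\mathcal C$.

Popovici \cite{Pop08} treated Boucksom's conjecture for classes of line bundles.
For transcendental classes, the method of Demailly-P\u aun and Chiose
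\cite{DP04,Chi16} applies when the Monge-Amp\`ere volumes of a hermitian metric
are bounded from above; see Guedj-Lu \cite{GL22} and Boucksom-Guedj-Lu
\cite[Corollary 3.23]{BGL25}. Xia-Zhang \cite{XZ26} have recently shown that this
bound can fail, already on a Hopf threefold. To our knowledge, the conjecture
has remained open even for currents that are K\"ahler forms outside a smooth
curve. Our main result settles the case of an irreducible curve in every
dimension $n\geq4$.

\begin{thmA}[Theorem \ref{thm: main}]
Let $X$ be a compact complex manifold of dimension $n\geq4$, and let $C\subset X$
be an irreducible compact curve, possibly singular. If $X\setminus C$ is
K\"ahler, then $X$ belongs to the Fujiki class $\mathcal C$. Moreover, $C$ is not
homologous to zero, and either $X$ is K\"ahler or $C$ can be contracted to a point.
\end{thmA}

Manifolds in $\mathcal C$ are balanced and satisfy the $\partial\bar\partial$-lemma,
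so this improves the theorem of Alessandrini-Bassanelli in these dimensions.
The potentials of the K\"ahler form are allowed to have arbitrary singularities
along $C$.

To state the other results, let $Y\subset X$ be any compact curve such that
$X\setminus Y$ is K\"ahler. We denote by $\alpha\in H^{1,1}_{BC}(X,\mathbb R)$ the
class of the current extending a given K\"ahler form. Our second result is an
analogue of Miyaoka's theorem for curves.

\begin{thmB}[Theorem \ref{thm: kahler}]
Assume $n\geq4$ and $\alpha\cdot Y_i\geq0$ for every irreducible component $Y_i$
of $Y$. Then $X$ is K\"ahler.
\end{thmB}

The hypothesis holds, for instance, when the current has bounded potentials.
The restriction on the dimension is sharp (Remark \ref{rmk: threefolds}).

In both theorems the difficulty comes from the components on which $\alpha$ has
degree zero. We show that the canonical bundle is positive on them, which
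provides a direction in which $\alpha$ can be perturbed.

\begin{thmC}[Theorem \ref{thm: canonical}]
Assume $n\geq3$ and $\alpha\cdot Y_i\geq0$ for every $i$. Let $C$ be an
irreducible component of $Y$, of geometric genus $g$, such that
$\alpha\cdot C=0$. Then
$$K_X\cdot C\geq 2g-1.$$
If $g=0$, then $K_X\cdot C\geq n-3$.
\end{thmC}

The bound for rational curves comes from the usual count of deformations, as in
the Ionescu-Wi\'sniewski inequality \cite{Wis91}. For a smooth curve, the first
bound says that the normal bundle has negative degree. This is what one expects
of a contractible curve, but no contraction is available at this stage. Nor can
we use holomorphic Morse inequalities \cite{Dem85}, since $\alpha$ is
transcendental. Their recent transcendental version \cite{Tos26} requires $X$ to
be K\"ahler.

We argue with envelopes instead. The use of envelopes to prove Morse-type
inequalities goes back to Witt Nystr\"om \cite{WN19} in the projective case.
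Here the point is that, near a curve, any loss of positivity can be absorbed by
a semipositive form $\eta$ of rank one. Although $\eta$ is not closed, the
identity $\eta^2=0$ gives a lower bound for the Monge-Amp\`ere mass of the
relevant envelopes (Proposition \ref{prop: envelope}). We apply it to envelopes
with prescribed singularities along the symbolic powers of the ideal of $C$, and
we compare the outcome with a Riemann-Roch computation.

Let us say what is not proved here. We do not obtain Boucksom's conjecture in
general. In dimension three our argument leaves out rational curves with
$\alpha\cdot C=K_X\cdot C=0$, and for reducible curves we need the sign condition
of Theorem B.

Section \ref{sec: qpsh} contains the constructions of quasi-plurisubharmonic
functions near a curve. The inequality for envelopes is established in Section
\ref{sec: envelope}. We prove Theorem C in Section \ref{sec: canonical}, and
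deduce Theorems A and B in Section \ref{sec: proofs}.

\section{Quasi-plurisubharmonic functions near a curve}\label{sec: qpsh}

From now on $(X,\omega)$ is a compact connected hermitian manifold of dimension
$n\geq3$, and $Y=\bigcup_iY_i$ is a compact curve such that $X\setminus Y$
carries a K\"ahler form $T$. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and
we write $\sigma_u=\sigma+dd^cu$ for a real $(1,1)$-form $\sigma$.

Since $Y$ has codimension at least two, $T$ extends to a closed positive current
on $X$ \cite{Har74}. Thus
$$T=\theta+dd^c\varphi,$$
where $\theta$ is a smooth closed real $(1,1)$-form and $\varphi\leq0$ is a
quasi-plurisubharmonic (quasi-psh) function which is smooth on $X\setminus Y$.
We let $\alpha$ be the class of $\theta$.

\subsection{Positivity and gluing}

Given a nonzero coherent ideal $\fa\subset\cO_X$, we set
$$|\fa|^2=\sum_a\chi_a^2\sum_b|h_{ab}|^2,$$
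where the $(h_{ab})_b$ are local generators of $\fa$ and the $\chi_a$ are smooth
cut-off functions with $\sum\chi_a^2=1$. The function $\log|\fa|^2$ is quasi-psh
\cite[Lemma 2.1]{DP04}.

We denote by $\rmax$ a regularized maximum \cite[Lemma I.5.18]{Dem12}. It satisfies
$\max\leq\rmax\leq\max+1$, with $\rmax(u,v)=u$ where $u\geq v+1$, and it preserves
the condition $\sigma_u>0$. The next two lemmas are standard; compare
\cite[Proposition 3.3]{DP04}.

\begin{lemma}\label{lem: positivity}
Let $\sigma$ be a smooth real $(1,1)$-form on $X$, not necessarily closed, such
that $\int_{Y_i}\sigma>0$ for all $i$. Then there is $f\in\mathcal C^\infty(X)$
such that $\sigma_f>0$ in a neighborhood of $Y$.
\end{lemma}

\begin{proof}
Let $S$ be the singular set of $Y$. After adding to $\sigma$ the $dd^c$ of
cut-offs of large multiples of $|z|^2$, we may assume $\sigma>0$ near $S$. On the
normalization of $Y_i$, solve
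$$\sigma+dd^cv=\mu+a\sum_q\delta_q.$$
Here $q$ runs over the points above $S$, the constant $a>0$ is small, and $\mu$ is
a smooth positive area form of the appropriate mass. The function $v$ tends to
$-\infty$ at the points $q$. For $M$ large, the functions $\rmax(v,-M)$ therefore
define a smooth function on $Y\setminus S$ which is constant near $S$ and makes
$\sigma$ positive along $Y\setminus S$. Extend it to a function
$f_0\in\mathcal C^\infty(X)$ which is constant near $S$.

At points of $Y$ the form $dd^c|\cI_Y|^2$ is semipositive, and at regular points
its kernel is the tangent line of $Y$. Hence $f=f_0+A|\cI_Y|^2$ works for $A$ large.
\end{proof}

\begin{lemma}\label{lem: gluing}
Let $\sigma$ be a smooth real $(1,1)$-form on $X$ and let $W$ be a neighborhood of
$Y$. Let $\psi_1\in\mathcal C^\infty(X\setminus Y)$ and
$\psi_2\in\mathcal C^\infty(W\setminus Y)$ satisfy $\sigma_{\psi_1}>0$ and
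$\sigma_{\psi_2}>0$, and assume that $\psi_1-\psi_2$ tends to $-\infty$ at $Y$.
Fix a neighborhood $W'\Subset W$ of $Y$. For $M$ large, the function
$$\psi=\rmax(\psi_1,\psi_2-M)\ \text{ on }W'\setminus Y,\qquad
\psi=\psi_1\ \text{ on }X\setminus W',$$
is smooth on $X\setminus Y$, satisfies $\sigma_\psi>0$, and equals $\psi_2-M$ near $Y$.
\end{lemma}

\begin{proof}
It suffices to take $M$ such that $\psi_1>\psi_2-M+1$ on $\partial W'$.
\end{proof}

\subsection{A form of rank one}

Choose a regular point of $Y$ on each $Y_i$, and pairwise disjoint small charts
$(z_1,z')$ centered at these points, in which $Y=\{z'=0\}$. Let $\eta_0$ be the sum
over these charts of the forms
$$\chi_1(z_1)\,\chi_2(z')\,dd^c|z_1|^2,$$
where $\chi_1,\chi_2\geq0$ are cut-off functions equal to $1$ near the origin.

Set $w_0=\log|\cI_Y|^2$, so that $dd^cw_0\geq-A_0\omega$ for some $A_0$. For $A$ large,
Lemma \ref{lem: positivity} applies to $A\eta_0-(A_0+1)\omega$. We thus obtain a form
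$\eta=A\eta_0$ and a function $w\leq0$, with $w-w_0$ smooth on $X$, such that
$\eta+dd^cw\geq\omega$ near $Y$. The form $\eta$ has the following properties:
\begin{itemize}
\item $\eta\geq0$, $\eta^2=0$, and $\int_{Y_i}\eta>0$ for every $i$;
\item $d\eta=0$ in a neighborhood of $Y$;
\item no $Y_i$ is contained in the support of $\eta$.
\end{itemize}
Since $T$ is a K\"ahler form outside $Y$, we can fix $\delta>0$ such that
\begin{equation}\label{eq: delta}
T+s(\eta+dd^cw)>0\quad\text{on }X\setminus Y,\qquad 0<s\leq\delta.
\end{equation}

We use $\eta$ to smooth $T$ while keeping control of its volume.

\begin{lemma}\label{lem: smoothing}
Assume $\alpha\cdot Y_i\geq0$ for all $i$. There are functions
$\varphi_\ve\in\mathcal C^\infty(X)$, $0<\ve\leq\delta$, such that $\varphi_\ve\leq1$,
$\varphi_\ve\to\varphi$ in $\mathcal C^\infty_{loc}(X\setminus Y)$ as $\ve\to0$, and the
forms $\theta_\ve:=\theta+dd^c\varphi_\ve$ satisfy
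$$\int_{\{\theta_\ve>0\}}\theta_\ve^n\leq\alpha^n+O(\ve).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem: positivity}, there is a smooth function $f_\ve$ with
$\theta+\ve\eta+dd^cf_\ve>0$ near $Y$. In view of \eqref{eq: delta}, we can apply
Lemma \ref{lem: gluing} with $\sigma=\theta+\ve\eta$, $\psi_1=\varphi+\ve w$ and
$\psi_2=f_\ve$. We take $M$ large and let the neighborhoods $W'$ shrink to $Y$ as
$\ve\to0$. The resulting functions $\varphi_\ve$ are smooth on $X$, are at most $1$,
converge as required, and satisfy $\theta_\ve+\ve\eta>0$. Since $\eta^2=0$,
$$\int_{\{\theta_\ve>0\}}\theta_\ve^n\leq\int_X(\theta_\ve+\ve\eta)^n
=\alpha^n+n\ve\int_X\eta\wedge\theta_\ve^{n-1}.$$
By Stokes' theorem,
$$\int_X\eta\wedge\theta_\ve^{n-1}=\int_X\eta\wedge\theta^{n-1}
+\sum_{j=0}^{n-2}\int_X\varphi_\ve\,dd^c\eta\wedge\theta_\ve^j\wedge\theta^{n-2-j}.$$
This is bounded as $\ve\to0$, because $dd^c\eta$ has compact support in
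$X\setminus Y$.
\end{proof}

\section{A lower bound for the mass of envelopes}\label{sec: envelope}

Let $(Z,\beta)$ be a compact connected hermitian manifold of dimension $n$. For
$h\in\mathcal C^\infty(Z)$, we let $P_\beta(h)$ be the largest $\beta$-psh function
lying below $h$. We shall use the following result.

\begin{theorem}[\cite{CZ19}, \cite{GL22}]\label{thm: regularity}
The function $u=P_\beta(h)$ is of class $\mathcal C^{1,1}$, and $\beta_u^n=0$ on
$\{u<h\}$.
\end{theorem}

The total mass of $\beta_u^n$ depends on $u$ when $\beta$ is not closed. It can
nevertheless be estimated when $\beta$ differs from a closed form by a
semipositive form of rank at most one.

\begin{prop}\label{prop: envelope}
Assume $\beta=\vartheta+\xi$, where $\vartheta$ and $\xi$ are smooth,
$d\vartheta=0$, $\xi\geq0$ and $\xi^2=0$. Let $h:Z\to\mathbb R\cup\{+\infty\}$ be
continuous, not identically $+\infty$, and smooth where it is finite. Then there
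is a continuous $\beta$-psh function $u\leq h$ such that
$$\int_Z\vartheta^n\leq\int_{\{u=h\}\cap\{\vartheta_h>0\}}\vartheta_h^n.$$
\end{prop}

\begin{proof}
We first reduce to the case where $h$ is smooth. By the compactness of
normalized $\beta$-psh functions, there is $M$ such that every $\beta$-psh
function below $h$ is at most $M$. Choose a smooth nondecreasing function $\rho$
which is constant near $+\infty$, with $\rho(s)\leq s$ for all $s$ and $\rho(s)=s$
for $s\leq M+1$. Then $u:=P_\beta(\rho\circ h)$ satisfies $u\leq h$, hence $u\leq M$.
It follows that $\{u=\rho\circ h\}=\{u=h\}$, and that $\rho\circ h=h$ near this set.

By Theorem \ref{thm: regularity}, the form $\vartheta_u$ has bounded coefficients.
Approximating $u$ in $W^{2,n}$ by smooth functions and using $d\vartheta=0$, we get
$$\int_Z\vartheta^n=\int_Z\vartheta_u^n.$$
Almost everywhere on $\{u<h\}$ we have
$$\vartheta_u^n=(\beta_u-\xi)^n=\beta_u^n-n\,\xi\wedge\beta_u^{n-1}\leq0.$$
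Almost everywhere on $\{u=h\}$ the Hessians of $u$ and $h$ agree, so that
$\vartheta_h=\vartheta_u=\beta_u-\xi$. As $\beta_u\geq0$ and $\xi$ has rank at most
one, this form has at most one negative eigenvalue. Its top power is thus
nonpositive unless the form is positive definite. The inequality follows.
\end{proof}

\section{The canonical degree of a null curve}\label{sec: canonical}

In this section we assume that $\alpha\cdot Y_i\geq0$ for all $i$, and we fix a
component $C$ of $Y$ with $\alpha\cdot C=0$. We let $g$ be its geometric genus and
$\cI$ its ideal sheaf. Our goal is the following.

\begin{theorem}\label{thm: canonical}
We have $K_X\cdot C\geq2g-1$. If $g=0$, then $K_X\cdot C\geq n-3$.
\end{theorem}

\subsection{Symbolic powers}

Let $\cI^{(j)}$ be the coherent ideal of holomorphic functions vanishing to order
at least $j$ at every point of $C$. It contains $\cI^j$ and coincides with it
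outside the finite set ${\rm Sing}\,C$. Its stalks are the symbolic powers of the
stalks of $\cI$.

We need the containment theorem of Ein-Lazarsfeld-Smith \cite{ELS01}, in the
form proved by Hochster-Huneke \cite[Theorem 1.1]{HH02}. It says that, in a
regular ring containing a field, an ideal $I$ whose associated primes have height
at most $r$ satisfies $I^{(k(p+r-1))}\subset(I^{(p)})^k$ for all $p,k\geq1$. In our
situation $r=n-1$. Setting $\fa_p:=\cI^{(p)}$, we get
\begin{equation}\label{eq: ELS}
\cI^{(k(p+n-2))}\subset\fa_p^k\subset\cI^{(kp)}.
\end{equation}

Let $\pi:Z\to X$ be a composition of blow-ups with smooth centers lying over $C$,
such that $\fa_p\cdot\cO_Z=\cO_Z(-F)$ for an effective divisor $F$. We define
$$e(\fa_p):=-(-F)^n.$$
This number can be computed on $X$:
\begin{equation}\label{eq: RR}
\chi(\cO_X/\fa_p^k)=e(\fa_p)\,\frac{k^n}{n!}+O(k^{n-1}).
\end{equation}
Indeed, let $F_1$ be the exceptional Cartier divisor of the blow-up of $\fa_p$.
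It is projective over a compact curve, hence projective. For $k$ large,
$\fa_p^k/\fa_p^{k+1}$ is the direct image of $\cO_{F_1}(-kF_1)$, and the higher
direct images vanish. The asymptotic Riemann-Roch formula on $F_1$ gives
$$\chi(\fa_p^k/\fa_p^{k+1})=-(-F_1)^n\frac{k^{n-1}}{(n-1)!}+O(k^{n-2}).$$
Since $F$ is the pull-back of $F_1$, we obtain \eqref{eq: RR} by summation.

We will bound $e(\fa_p)$ from below by an analytic argument, and from above by an
algebraic one. When $C$ is smooth, only $p=1$ is needed, and $e(\cI)$ is the
degree of the conormal bundle.

\subsection{The lower bound}

\begin{prop}\label{prop: lower}
There is $c>0$ such that $e(\fa_p)\geq c\,p^n$ for all large $p$.
\end{prop}

Let $\nu\geq0$ be the generic Lelong number of $\varphi$ along $C$, normalized so
that $\log|z|^2$ has Lelong number $1$. By Siu's theorem \cite{Siu74}, the Lelong
number of $\varphi$ is at least $\nu$ at every point of $C$, with equality outside
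a countable set. We set
$$t:=\nu+\delta/2,$$
with $\delta$ as in \eqref{eq: delta}. We also fix a chart $V$ with coordinates
$(z_1,z')$, disjoint from the support of $\eta$, such that
$V\cap Y=V\cap C=\{z'=0\}$.

The proof of the proposition relies on two lemmas. The first one provides a ball
which all our contact sets will avoid.

\begin{lemma}\label{lem: ball}
There is a ball $B\Subset V\setminus Y$ with the following property. If $U\leq1$ is
$\theta$-psh on $V$ and has Lelong number at least $t$ at every point of $C\cap V$,
then $U\leq\varphi-1$ on $B$.
\end{lemma}

\begin{proof}
Shrinking $V$, we may write $\theta=dd^c\rho$ with $\rho$ bounded. For
$x\in C\cap V$, the supremum of $U+\rho$ on the ball of center $x$ and radius $r$
is a convex function of $\log r^2$, whose slope is at least $t$. Hence, on a smaller
chart $V'\Subset V$ meeting $C$,
\begin{equation}\label{eq: Lelong}
U\leq t\log|z'|^2+A,
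\end{equation}
with $A$ independent of $U$. Since $\nu<t$, the function $\varphi-t\log|z'|^2$ is not
bounded from above on $V'\setminus C$. It is continuous there, so it exceeds $A+1$
on some ball $B$.
\end{proof}

The second lemma compares the singularities of $\varphi$ with those of $\fa_p$,
including at the singular points of $C$.

\begin{lemma}\label{lem: singularities}
For $p$ large, there is $s\geq\max(\nu-\delta/4,0)$ such that
$$\varphi\leq\frac sp\log|\fa_p|^2+O(1)\quad\text{on }X.$$
\end{lemma}

\begin{proof}
If $\nu=0$ we take $s=0$. Assume $\nu>0$, and fix a large integer $m$. By
Demailly's approximation theorem \cite[Proposition 3.1]{Dem92} and the strong
Noetherian property, we have locally
$$\varphi\leq\frac1m\log\sum_{l=1}^N|\sigma_l|^2+O(1),$$
where the $\sigma_l$ are holomorphic and $|\sigma_l|^2e^{-m\varphi}$ is integrable.

Near a regular point of $C$ we have $\varphi\leq\nu\log|z'|^2+O(1)$, by the argument
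giving \eqref{eq: Lelong}. Integrability then forces $\sigma_l$ to vanish along $C$
to order larger than $m\nu-n+1$. By \eqref{eq: ELS}, we get $\sigma_l\in\fa_p^k$ with
$$k=\left\lfloor\frac{m\nu-n+1}{p+n-2}\right\rfloor.$$
The required inequality thus holds with $s=pk/m$. This number tends to
$\nu p/(p+n-2)$ as $m\to+\infty$, and the limit exceeds $\nu-\delta/4$ for $p$ large.
\end{proof}

We can now prove the lower bound.

\begin{proof}[Proof of Proposition \ref{prop: lower}]
Fix $p$ as in Lemma \ref{lem: singularities}, and let $\pi:Z\to X$ and $F$ be as
above. The support of $F$ is $\pi^{-1}(C)$, and we identify its complement with
$X\setminus C$. As $\pi$ is a composition of blow-ups with smooth centers, there is
an effective divisor $G$ supported in $\pi^{-1}(C)$, and a smooth metric on
$\cO_Z(G)$, such that $A\omega+dd^c\log|s_G|^2$ extends from $X\setminus C$ to a
hermitian form on $Z$ for $A$ large (see \cite[Section 3]{DP04}). Here $s_G$ is the
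canonical section.

\smallskip
{\bf Step 1.} We construct a potential with prescribed singularities. For
$\tau>0$, set
$$\gamma=\frac tp\log|\fa_p|^2+\tau\log|s_G|^2,\qquad D=\frac tpF+\tau G.$$
For $A'$ large, $A'\omega+dd^c\gamma$ extends to a hermitian form on $Z$. Choose
$\Lambda\geq\delta$ so large that $\theta-A'\omega+\Lambda\eta$ has positive integral
on every $Y_i$. By Lemma \ref{lem: positivity}, there are $f\in\mathcal C^\infty(X)$
and a neighborhood $W$ of $Y$ such that, for $\psi_2:=\gamma+f$, the form
$\theta+\Lambda\eta+dd^c\psi_2$ extends to a hermitian form on $\pi^{-1}(W)$.

On the other hand, $\psi_1:=\varphi+\delta w$ satisfies
$\theta+\Lambda\eta+dd^c\psi_1>0$ on $X\setminus Y$, by \eqref{eq: delta}. Let us
compare the two functions. Since $\cI_Y^p\subset\fa_p$, we have
$w\leq\frac1p\log|\fa_p|^2+O(1)$. Lemma \ref{lem: singularities} and the inequality
$s+3\delta/4\geq t$ then give
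$$\varphi+\frac{3\delta}4w\leq\frac tp\log|\fa_p|^2+O(1).$$
The support of $G$ lies in that of $F$, so for $\tau$ small enough we also have
$\frac\delta8w\leq\tau\log|s_G|^2+O(1)$. Therefore
$\psi_1-\psi_2\leq\frac\delta8w+O(1)$, which tends to $-\infty$ at $Y$.

Lemma \ref{lem: gluing} now yields a function $\psi$ which is smooth on
$X\setminus C$ and equal to $\psi_2$, up to a constant, near $Y$. By the
Poincar\'e-Lelong formula, $\theta+dd^c\psi$ extends to a smooth closed form
$\vartheta$ on $Z$ in the class $\pi^*\alpha-\{D\}$. By construction,
$$\beta:=\vartheta+\Lambda\pi^*\eta$$
is a hermitian form on $Z$.

The curve $C$ is irreducible and $\alpha\cdot C=0$, so $\alpha$ restricts to zero in
$H^2(C,\mathbb R)$. Hence $\pi^*\alpha$ restricts to zero on every component of $D$,
and
\begin{equation}\label{eq: volume}
\int_Z\vartheta^n=\alpha^n+(-D)^n.
\end{equation}

\smallskip
{\bf Step 2.} We estimate this volume by means of an envelope. Let $\varphi_\ve$ be
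given by Lemma \ref{lem: smoothing}, and set $h=\varphi_\ve-\psi$. This function is
smooth on $X\setminus C$, where $\vartheta_h=\theta_\ve$, and it tends to $+\infty$ at
$\pi^{-1}(C)$. Proposition \ref{prop: envelope}, applied with
$\xi=\Lambda\pi^*\eta$, provides a continuous $\beta$-psh function $u\leq h$ such that
\begin{equation}\label{eq: contact}
\int_Z\vartheta^n\leq\int_{\{u=h\}\cap\{\theta_\ve>0\}}\theta_\ve^n.
\end{equation}

Consider $U=u+\psi$. It satisfies $U\leq\varphi_\ve\leq1$. Since $\eta=0$ on $V$, it is
$\theta$-psh on $V\setminus C$, and so it extends to a $\theta$-psh function on $V$.
Moreover, $u$ is bounded and $\fa_p=\cI^p$ on $V$, so that
$U\leq t\log|z'|^2+O(1)$ locally on $V$. Lemma \ref{lem: ball} gives
$U\leq\varphi-1$ on $B$.

For $\ve$ small we have $\varphi_\ve>\varphi-1$ and $\theta_\ve>0$ on $B$. The contact
set $\{u=h\}=\{U=\varphi_\ve\}$ is then disjoint from $B$. Combining
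\eqref{eq: volume}, \eqref{eq: contact} and Lemma \ref{lem: smoothing}, we find
$$\alpha^n+(-D)^n\leq\int_{\{\theta_\ve>0\}}\theta_\ve^n-\int_B\theta_\ve^n
\leq\alpha^n+O(\ve)-\int_B\theta_\ve^n.$$
We let $\ve\to0$, and then $\tau\to0$, to obtain
$$\Big(\frac tp\Big)^ne(\fa_p)\geq\int_BT^n>0.$$
Neither $t$ nor $B$ depends on $p$, so the proposition follows.
\end{proof}

\subsection{The upper bound}

The next estimate holds for any irreducible compact curve in a complex manifold.

\begin{prop}\label{prop: upper}
Set $d=K_X\cdot C+2-2g$. There is a constant $A$ such that
$$e(\fa_p)\leq d\,(p+n-2)^n+A\,(p+n-2)^{n-1}\quad\text{for all }p\geq1.$$
\end{prop}

\begin{proof}
The sheaves $\mathcal Q_j=\cI^{(j)}/\cI^{(j+1)}$ are coherent $\cO_C$-modules of
generic rank $r_j=\binom{j+n-2}{n-2}$.

\smallskip
{\bf Step 1.} We bound $\chi(\mathcal Q_j)$ from above. Let $\mu:\widehat X\to X$ be a
composition of blow-ups of points, lying on the successive strict transforms of
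$C$, such that the final strict transform $\widehat C$ is smooth. Let $E$ be the sum
of the total transforms of the exceptional divisors. Then
$K_{\widehat X}=\mu^*K_X+(n-1)E$, so the conormal bundle $N^*$ of $\widehat C$ has degree
$$\deg N^*=d+(n-1)\,E\cdot\widehat C.$$

Let $\sigma$ be a local section of $\cI^{(j)}$. It vanishes to order at least $j$ at the
first center, so its pull-back is divisible by the $j$-th power of an equation of the
first exceptional divisor. The quotient vanishes to order at least $j$ at the general
point of the strict transform of $C$, hence at all of its points. By induction,
$\mu^*\sigma$ is a section of $\cI_{\widehat C}^j(-jE)$.

Taking its leading term along $\widehat C$ defines an injection
$\mathcal Q_j\to\mu_*\big(S^jN^*\otimes\cO(-jE)\big)$, which is an isomorphism outside
${\rm Sing}\,C$. The bundle $S^jN^*\otimes\cO(-jE)$ on $\widehat C$ has rank $r_j$ and
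slope $jd/(n-1)$. By the Riemann-Roch formula,
\begin{equation}\label{eq: Qj}
\chi(\mathcal Q_j)\leq r_j\Big(\frac{jd}{n-1}+1-g\Big)
=d\,\frac{j^{n-1}}{(n-1)!}+O(j^{n-2}).
\end{equation}

\smallskip
{\bf Step 2.} Let $\mathcal H_j$ be the image of $\cI^j$ in $\mathcal Q_j$. We bound
$\chi(\mathcal H_j)$ from below. Choose a line bundle $L$ on the projective curve $C$
such that $(\cI/\cI^2)\otimes L$ is globally generated. As $\mathcal H_j$ is a quotient
of $S^j(\cI/\cI^2)$, the sheaf $\mathcal H_j\otimes L^j$ is globally generated too. Hence
$\mathcal H_j$ contains $(L^{-j})^{\oplus r_j}$ as a subsheaf of finite colength, and
\begin{equation}\label{eq: Hj}
\chi(\mathcal H_j)\geq r_j\big(\chi(\cO_C)-j\deg L\big)\geq-A_1j^{n-1},\qquad j\geq1,
\end{equation}
for some constant $A_1\geq0$.

\smallskip
{\bf Step 3.} Fix $p$ and $k$, and set $m=k(p+n-2)$. By \eqref{eq: ELS},
$$\chi(\cO_X/\fa_p^k)=\sum_{0\leq j<m}\chi(\mathcal Q_j)
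-\sum_{kp\leq j<m}\chi(\mathcal G_j),$$
where $\mathcal G_j$ is the image of $\fa_p^k\cap\cI^{(j)}$ in $\mathcal Q_j$. For
$j\geq kp$ we have $\cI^j\subset\fa_p^k$. Thus $\mathcal G_j$ contains $\mathcal H_j$,
with equality outside ${\rm Sing}\,C$, and $\chi(\mathcal G_j)\geq\chi(\mathcal H_j)$.
It follows from \eqref{eq: Qj} and \eqref{eq: Hj} that
$$\chi(\cO_X/\fa_p^k)\leq d\,\frac{m^n}{n!}+O(m^{n-1})+A_1k(n-2)\,m^{n-1}.$$
We multiply by $n!/k^n$, let $k\to+\infty$, and conclude by \eqref{eq: RR}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: canonical}}

Dividing the inequalities of Propositions \ref{prop: lower} and \ref{prop: upper} by
$p^n$ and letting $p\to+\infty$, we get $d\geq c>0$. Since $d$ is an integer, this
means $K_X\cdot C\geq2g-1$.

Assume now $g=0$, and let $f:\mathbb P^1\to X$ be the normalization of $C$. The space
of holomorphic maps $\mathbb P^1\to X$ is, near $f$, the zero set of a holomorphic map
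from a neighborhood of the origin in $H^0(f^*T_X)$ to $H^1(f^*T_X)$. This is
\cite{Nam72}, applied to the graph of $f$. Its dimension at $f$ is therefore at least
$$\chi(f^*T_X)=n-K_X\cdot C.$$

Suppose that $K_X\cdot C\leq n-4$, so that this dimension is at least $4$. A map close
to $f$ with image in $Y$ has image $C$ and degree one, so it is the composition of $f$
with an automorphism of $\mathbb P^1$. These maps form a family of dimension $3$.
Hence there is a nonconstant map $f'$, homotopic to $f$, whose image is not contained
in $Y$. The current $f'^*\theta+dd^c(\varphi\circ f')$ is then well defined and
positive. It is nonzero because $T>0$ outside $Y$. We infer that
$$\alpha\cdot C=\int_{\mathbb P^1}f'^*\theta>0,$$
a contradiction. \qed

\section{K\"ahler currents and K\"ahler metrics}\label{sec: proofs}

It remains to perturb $T$ by a class which is positive on the curve.

\begin{lemma}\label{lem: current}
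Let $\kappa$ be a smooth closed real $(1,1)$-form on $X$ such that
$\int_{Y_i}\kappa>0$ for all $i$. Then $X$ carries a K\"ahler current. If in addition
$\alpha\cdot Y_i\geq0$ for all $i$, then $X$ is K\"ahler.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: positivity}, we may assume that $\kappa>0$ in a neighborhood of $Y$.
On the complement of this neighborhood, $T$ dominates a positive multiple of $\omega$.
Hence $T+\ve\kappa$ is a K\"ahler current for $\ve>0$ small.

Assume now $\alpha\cdot Y_i\geq0$ for all $i$, and set $\sigma=\theta+\ve\kappa$. For
$\ve'>0$ small, the function $\psi_1=\varphi+\ve'w$ satisfies $\sigma_{\psi_1}>0$ on
$X\setminus Y$, and it tends to $-\infty$ at $Y$. Lemma \ref{lem: positivity} gives
$\psi_2\in\mathcal C^\infty(X)$ with $\sigma_{\psi_2}>0$ near $Y$. The function $\psi$ of
Lemma \ref{lem: gluing} is then smooth on $X$, and $\sigma_\psi$ is a K\"ahler form.
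\end{proof}

\begin{theorem}\label{thm: kahler}
If $n\geq4$ and $\alpha\cdot Y_i\geq0$ for all $i$, then $X$ is K\"ahler.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: canonical}, we have $K_X\cdot Y_i\geq1$ whenever
$\alpha\cdot Y_i=0$. For $N$ large, the class $c_1(K_X)+N\alpha$ thus has positive
degree on every $Y_i$, and Lemma \ref{lem: current} applies.
\end{proof}

\begin{theorem}\label{thm: main}
Assume that $n\geq4$ and that $Y=C$ is irreducible. Then $X$ belongs to the Fujiki
class $\mathcal C$, and $C$ is not homologous to zero. If $\alpha\cdot C\geq0$, then
$X$ is K\"ahler. If $\alpha\cdot C<0$, then $C$ can be contracted to a point.
\end{theorem}

\begin{proof}
If $\alpha\cdot C\geq0$, then $X$ is K\"ahler by Theorem \ref{thm: kahler}, and $C$ has
positive degree with respect to a K\"ahler class.

Assume $\alpha\cdot C<0$. In particular, $C$ is not homologous to zero. Lemma
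\ref{lem: current}, applied with $\kappa=-\theta$, gives a K\"ahler current. Hence $X$
belongs to $\mathcal C$ by \cite[Theorem 3.4]{DP04}.

Finally, $\varphi$ is identically $-\infty$ on $C$, since otherwise $T$ would restrict to
a positive current of negative degree on the normalization of $C$. By Lemma
\ref{lem: positivity}, there is a smooth function $f$ with $-\theta+dd^cf>0$ near $C$.
The function $\varphi+f$ tends to $-\infty$ at $C$, and it is smooth and strictly
plurisubharmonic in a punctured neighborhood of $C$, because
$$dd^c(\varphi+f)=T-\theta+dd^cf.$$
Its low sublevel sets are therefore strongly pseudoconvex neighborhoods of $C$. By the
maximum principle, they contain no other irreducible compact analytic set of positive
dimension. Grauert's theorem \cite{Gra62} shows that $C$ can be contracted to a point.
\end{proof}

\begin{remark}\label{rmk: threefolds}
Theorem \ref{thm: kahler} fails when $n=3$. Let $X$ be a small resolution of a quintic
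threefold with a single node. It is classical that the exceptional curve
$C\simeq\mathbb P^1$ is homologous to zero, so that $X$ is not K\"ahler. Yet the
pull-back of the Fubini-Study form is smooth, semipositive, and K\"ahler outside $C$.
This example also shows that the bound $K_X\cdot C\geq n-3$ is attained.

When $n=3$, the proof of Theorem \ref{thm: main} still applies unless $C$ is rational
and $\alpha\cdot C=K_X\cdot C=0$.
\end{remark}

\end{document}
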